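\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Distributed Random Walks in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of sampling the endpoint of an $\ell$-step \emph{random walk} in the $\CONGEST$ model, on a network with $n$ vertices and diameter $D$. For \emph{directed} graphs, and more generally for every Markov chain that moves along the links of the network, we give an exact sampler that takes $\tO(\ell^{2/3}+\sqrt{\ell D})$ rounds. To our knowledge, no bound sublinear in $\ell$ was known. Das Sarma, Nanongkai, Pandurangan, and Tetali (JACM 2013) obtained $\tO(\sqrt{\ell D})$ rounds for undirected graphs and left the directed case open. An $\Omega(\sqrt{\ell D})$ lower bound holds already for unweighted directed graphs, so the complexity is $\widetilde{\Theta}(\sqrt{\ell D})$ whenever $D\ge \ell^{1/3}$. For \emph{undirected} graphs with polynomially bounded weights, we remove the dependence on the diameter and obtain $O(\sqrt{\ell\log n})$ rounds.
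\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the \emph{Random Walk (RW)} problem. A source $s$ holds a number $\ell$, and it has to name a vertex distributed as the endpoint of an $\ell$-step random walk from $s$. Such samples are used in networks for search, load balancing, overlay construction, and ranking; see~\cite{DNPT13} for many examples.

We work in the $\CONGEST$ model~\cite{Peleg00}, in which every link of an $n$-vertex network of diameter $D$ carries $O(\log n)$ bits per round. Passing a token solves RW in $O(\ell)$ rounds. Although a walk looks sequential, Das Sarma, Nanongkai, and Pandurangan~\cite{DNP09} showed that $\tO(\ell^{2/3}D^{1/3})$ rounds suffice in unweighted undirected graphs.\footnote{A tilde hides factors polylogarithmic in $n$.} Das Sarma, Nanongkai, Pandurangan, and Tetali~\cite{DNPT13} improved this to $\tO(\sqrt{\ell D})$. Nanongkai, Das Sarma, and Pandurangan~\cite{NDP11} proved an $\Omega(\sqrt{\ell D})$ lower bound, using multigraphs whose edge multiplicities steer the walk.

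Both algorithms depend on the graph being undirected. The directed case, which is the one that arises for PageRank, was left open in~\cite{DNPT13}. We are not aware of any general $o(\ell)$ bound for it, even on networks of constant diameter. Moreover, a walk that is steered by large multiplicities behaves much like a directed walk, so it is unclear how much the lower bound says about ordinary undirected networks. Two questions arise.

\begin{description}
\item[(Q1)] Can a random walk in a directed graph be sampled in a number of rounds sublinear in $\ell$?
\item[(Q2)] Is the factor $\sqrt D$ needed in simple graphs, directed or undirected?
\end{description}

\subsection{Our Contribution}

The answer to (Q1) is yes, and no assumption on the transition probabilities is needed. Throughout, $\ell\le\poly(n)$. Our algorithms are \emph{exact}: the output has precisely the required distribution. Their round bounds hold \emph{with high probability}, that is, with probability $1-n^{-c}$ for any desired constant $c$.

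\begin{theorem}[Upper bound for directed graphs]\label{thm:upper}
RW can be solved exactly in $\tO(\ell^{2/3}+\sqrt{\ell D})$ rounds with high probability in every directed graph. The same holds for every Markov chain supported on the network.
\end{theorem}

For example, a personalized PageRank sample with teleport probability $\alpha\ge 1/\poly(n)$ is the endpoint of a walk of geometric length, and this length is $O(\alpha^{-1}\log n)$ with high probability. Such a sample now costs $\tO(\alpha^{-2/3}+\sqrt{D/\alpha})$ rounds in place of $\tO(1/\alpha)$.

For directed graphs, the answer to (Q2) is also yes. We show this by adapting the pointer chasing reduction of~\cite{NDP11}.

\begin{theorem}[Lower bound for directed graphs]\label{thm:lower}
There is a constant $c_0$ such that, for all integers $d\ge1$ and $\ell\ge c_0d$, there is a family of simple unweighted directed graphs with $O(\ell^4)$ vertices and diameter $D\in[d,4d]$ on which RW requires $\Omega(\sqrt{\ell D})$ rounds. This holds even with shared randomness and with total variation error $1/3$.
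\end{theorem}

Theorem~\ref{thm:upper} is therefore optimal up to logarithmic factors for $\ell^{1/3}\le D\le \ell/c_0$. For undirected graphs, the answer to (Q2) is no.

\begin{theorem}[Upper bound for undirected graphs]\label{thm:undirected}
In undirected graphs with positive integer edge weights bounded by $\poly(n)$, RW can be solved exactly in $O(\sqrt{\ell\log n})$ rounds with high probability.
\end{theorem}

It is observed in~\cite{NDP11} that their multigraphs can be made simple by subdividing edges. This creates a vertex for every parallel edge, so it does not conflict with Theorem~\ref{thm:undirected}. Indeed, the theorem implies that simple undirected graphs on which RW needs $\Omega(\sqrt{\ell D})$ rounds must have $2^{\Omega(D)}$ vertices. Table~\ref{tab:results} collects the bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|ll|ll|}
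\hline
 & \multicolumn{2}{l|}{\textbf{Upper bounds}} & \multicolumn{2}{l|}{\textbf{Lower bounds}}\\ \hline
\textbf{Directed graphs} & $O(\ell)$ & token passing & $\Omega(\sqrt{\ell D})$, weighted & \cite{NDP11}\\
\small and general chains & $\tO(\ell^{2/3}+\sqrt{\ell D})$ & Theorem~\ref{thm:upper} & $\Omega(\sqrt{\ell D})$, unweighted & Theorem~\ref{thm:lower}\\ \hline
\textbf{Undirected graphs} & $\tO(\sqrt{\ell D})$ & \cite{DNPT13} & $\Omega(\sqrt\ell)$, on a path & Section~\ref{sec:undirected}\\
\small simple, unweighted & $O(\sqrt{\ell\log n})$ & Theorem~\ref{thm:undirected} & & \\ \hline
\end{tabular}
\caption{Old and new round bounds for RW.}\label{tab:results}
\end{table}

\paragraph{Remark.} We do not determine the directed complexity for $D<\ell^{1/3}$, where it lies between $\Omega(\sqrt{\ell D})$ and $\tO(\ell^{2/3})$. Also, our algorithms return only the endpoint. The undirected algorithm of~\cite{DNPT13} can in addition tell every vertex its positions on the walk.

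\subsection{Additional Related Work}

Building a long walk from short walks prepared in advance is an idea of Das Sarma, Gollapudi, and Panigrahy~\cite{DGP11}, who used it in graph streams. Later streaming algorithms appear in~\cite{Jin19,CKP21}. Stitching is also used in massively parallel computation, where the number of walks to prepare at each vertex is learned in stages~\cite{LMOS20,KLNT21}. Several of these algorithms handle directed graphs. In those models, however, information does not have to travel along the edges of the graph, so the edge congestion that we face does not arise.

In $\CONGEST$, any number of \emph{anonymous} tokens can take $\ell$ steps in $\ell$ rounds, because it suffices to send counts. This has been used to estimate PageRank~\cite{DMPU15} and mixing times~\cite{MP17}. Chang, Chen, Dey, Mishra, Nguyen, and Sanchez~\cite{CCD25} compute directed replacement paths in $\tO(n^{2/3}+D)$ rounds. They prune colliding searches to avoid congestion, and they balance local work against a broadcast by $\tO(n^{1/3})$ special vertices. We use both devices in a different form.

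\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:overview} outlines the proofs. Theorem~\ref{thm:upper} is proved in two parts: Section~\ref{sec:short} prepares short walks, and Section~\ref{sec:long} assembles a long one. Sections~\ref{sec:lower} and~\ref{sec:undirected} prove Theorems~\ref{thm:lower} and~\ref{thm:undirected}. Section~\ref{sec:conclusions} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We use the following notation.
\begin{itemize}
\item $G=(V,E)$ is the communication network. It is undirected and connected, with $n\ge2$ vertices and hop diameter $D$.
\item $P$ is a stochastic matrix \emph{supported on the network}: $P(u,v)>0$ only if $u=v$ or $\{u,v\}\in E$.
\item $s\in V$ is the source, and $\ell$ is the length of the walk, where $1\le\ell\le\poly(n)$.
\item $J=\lfloor\log_2n\rfloor+1$, and $\kappa=\lceil c_1\log n\rceil$ for a sufficiently large constant $c_1$.
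\end{itemize}
For a directed graph, $G$ is the underlying undirected graph, as is usual in $\CONGEST$. The row $P(u,\cdot)$ is then uniform on the out-neighbors of $u$, and $P(u,u)=1$ if there are none.

\begin{definition}[Random Walk (RW)]
The source $s$ must output the identifier of a vertex drawn from the distribution $P^\ell(s,\cdot)$.
\end{definition}

\paragraph{The $\CONGEST$ model.} Rounds are synchronous, and each edge carries $O(\log n)$ bits in each direction per round. Identifiers have $O(\log n)$ bits. A vertex $u$ initially knows $n$, its own identifier, the identifiers of its neighbors, and the row $P(u,\cdot)$. Local computation is free, and this includes sampling from a distribution that the vertex knows.

\begin{lemma}[Pipelining~\cite{Peleg00}]\label{lem:pipe}
On a BFS tree, $k$ messages of $O(\log n)$ bits can be collected at the root, or sent from the root to all vertices, in $O(k+D)$ rounds.
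\end{lemma}

We also need a standard tail bound for adaptively chosen trials.

\begin{lemma}[Adaptive trials]\label{lem:tail}
Let $B_1,\dots,B_m$ be $\{0,1\}$-valued variables adapted to a filtration $(\mathcal F_i)$, and let $p_i=\E[B_i\mid\mathcal F_{i-1}]$. Put $N=\sum_iB_i$ and $U=\sum_ip_i$. Then
\[
\Pr[N\ge 2U+\kappa]\le e^{-\kappa}\qquad\text{and}\qquad\Pr[U\ge2N+2\kappa]\le e^{-\kappa}.
\]
\end{lemma}
\begin{proof}
Given $\mathcal F_{i-1}$, the mean of $e^{B_i-2p_i}$ is $(1+(e-1)p_i)e^{-2p_i}\le1$, and the mean of $e^{p_i/2-B_i}$ is $(1-(1-1/e)p_i)e^{p_i/2}\le1$. Hence $\E[e^{N-2U}]\le1$ and $\E[e^{U/2-N}]\le1$. Apply Markov's inequality.
\end{proof}

\paragraph{Initial step and parameters.} The algorithm of Theorem~\ref{thm:upper} begins with a BFS from $s$, cut off at depth $\ell$. In $O(\min\{\ell,D\})$ rounds, $s$ learns whether the search has reached every vertex. If it has not, then $D>\ell$, and token passing finishes in $O(\ell)=O(\sqrt{\ell D})$ rounds. So we may assume that we have a BFS tree rooted at $s$ whose depth $D'$ satisfies $D/2\le D'\le\min\{\ell,D\}$. The source computes and announces
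\begin{itemize}
\item $\lambda$, the smallest power of two that is at least $\max\{\ell^{1/3},D'\}$, and
\item $\Lambda$, the smallest power of two that is at least $2\sqrt{\ell\lambda}$.
\end{itemize}
Since $\lambda<2\ell$, we have $\Lambda\ge2\lambda$. We will use the relations
\begin{equation}\label{eq:params}
D\le2\lambda,\qquad \frac{\ell}{\lambda}\le\Lambda,\qquad \frac{\ell\lambda}{\Lambda}\le\Lambda,\qquad \Lambda=O(\ell^{2/3}+\sqrt{\ell D}).
\end{equation}
The \emph{scales} are the numbers $\lambda,2\lambda,4\lambda,\dots,\Lambda/2$. There are $q=O(\log n)$ of them.

\section{Technical Overview}\label{sec:overview}

For each theorem, we recall the earlier method and explain what has to change.

\subsection{Upper Bound}

The algorithm of~\cite{DNPT13} starts short walks from all vertices at once, and then concatenates some of them, paying $O(D)$ rounds per concatenation. It relies on two properties of undirected graphs. First, the degrees give a stationary measure, so starting $\deg(v)$ walks at each vertex $v$ puts a constant expected load on each edge. Second, an $\ell$-step walk visits $v$ only $\tO(\deg(v)\sqrt\ell)$ times, so the supply at $v$ does not run out.

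Both properties fail in directed graphs. The walks from almost all vertices may be funneled through a single arc at the same time. A walk may also visit a vertex of constant degree $\Omega(\ell)$ times, and which vertices it visits so often may depend on its own random choices.

\paragraph{New approach.} To control congestion, we stop walks where they crowd together. Start one walk from each vertex, and call a pair (vertex, time) a \emph{station} if at least two walks are expected to arrive there. Arriving walks end at the station, and one walk of the next \emph{class} starts from it. Each class has at most half as many stations as the previous one. Thus a walk of any length is cut into $O(\log n)$ pieces, which we call \emph{legs}, and each class puts a constant expected load on each vertex at each time. The stations are computed from expectations and not from samples, so the legs remain independent. In $\tO(\Lambda)$ rounds we can stock about $\Lambda/t$ legs per station for walks of length $t$, for every scale $t$.

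The long walk consists of \emph{excursions}. An excursion takes $\lambda$ steps that are generated on demand. It then repeatedly doubles its length, using legs of scale $\lambda$, then $2\lambda$, and so on. It ends when its length is $\Lambda$, or earlier if it meets a station that has been \emph{closed} for overuse. Because of the doubling, at most $\ell/t$ excursions reach scale $t$. A station of scale $t$ is closed after $\Lambda/t$ uses, so only $\tO(\ell/\Lambda)$ stations are ever closed. Consequently, all excursions start from only $\tO(\ell/\Lambda)$ distinct vertices.

There can be $\ell/\lambda$ excursions, which is too many to generate one by one. The source therefore orders them in batches of sizes $1,2,4,\dots$ at each starting vertex, and keeps them in queues. A batch of size $k$ costs $\tO(k+\lambda)$ rounds. The total is
\[
\tO\Big(\Lambda+\frac{\ell}{\lambda}+\frac{\ell}{\Lambda}\cdot\lambda\Big)=\tO(\Lambda).
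\]
Keeping extra samples for the vertices where stitching gets stuck is an idea from~\cite{DGP11}.

One difficulty remains. If queued excursions could cause a station to close, then the walk would depend on samples that it uses only later, and this could bias it. So we close stations on the basis of \emph{consumed} excursions only. We must then show that the queued ones do not exhaust the stock. The reason is that closing stations only shortens excursions. Hence the expected demand of a new batch on a station is bounded by that of the earlier batches from the same vertex, and those have already been consumed.

\subsection{Lower Bound}

In~\cite{NDP11}, the walk is made to chase pointers between two players who sit at the ends of many long paths. A fast algorithm would give a protocol with few messages, contradicting a theorem of Nisan and Wigderson~\cite{NW93}.

\paragraph{Adaptation.} We use the same reduction, with arc directions in place of multiplicities. Since we allow polynomially many paths, a subdivided star suffices to make the diameter small, and the simulation becomes short.

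\subsection{Undirected Graphs}

The distribution of the endpoint can be computed by $\ell$ rounds of local averaging, as in~\cite{MP18}. Stitching is faster, but it pays for the diameter at every concatenation.

\paragraph{New approach.} For a reversible chain, $P^\ell$ is very close to a polynomial in $P$ of degree $O(\sqrt{\ell\log n})$. This follows from Carne's Chebyshev expansion~\cite{Carne85} and is a standard tool in sequential algorithms~\cite{SV14}. We check that the polynomial can be evaluated with short messages, and that the approximation can be turned into an exact sample.

\section{Short Walks}\label{sec:short}

This section prepares the stock of short walks for one scale $t$. The time within a $t$-step walk is called the \emph{clock}, and it runs from $0$ to $t$.

\begin{definition}[Stations and legs]\label{def:stations}
A \emph{station system} of scale $t$ is a sequence of sets $S_0,\dots,S_J\subseteq V\times\{0,\dots,t-1\}$ with $S_0=V\times\{0\}$ and $S_J=\emptyset$. For $(v,i)\in S_j$, the tuple $\sigma=(t,j,v,i)$ is a \emph{station} of class $j$, located at $v$. A \emph{leg} from $\sigma$ is a random walk $X_i=v,X_{i+1},\dots$ with transition matrix $P$, stopped at the first clock $i'>i$ such that $i'=t$ or $(X_{i'},i')\in S_{j+1}$.
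\end{definition}

A leg ends either at clock $t$ or at a station of the next class. Hence every $t$-step walk splits uniquely into at most $J$ legs, of classes $0,1,2,\dots$ in this order.

\begin{proposition}[Short walks]\label{prop:short}
Let $t$ be a scale and let $C$ be an integer with $\kappa\le C\le\poly(n)$. There is an algorithm that computes a station system of scale $t$ with at most $2n$ stations, and samples $C$ numbered legs from each station. The system depends only on $P$ and $t$, and all the legs are independent. The vertex at which a leg ends learns the leg's station, number, and final clock. The algorithm takes $O((tC+D)\log n)$ rounds with high probability.
\end{proposition}

\subsection{Placing the Stations}

A leg \emph{departs from} $(u,i)$ if it is at $u$ at clock $i$ and then takes another step. The \emph{load} of class $j$ on $(u,i)$ is the sum, over the stations $\sigma$ of class $j$, of the probability that a leg from $\sigma$ departs from $(u,i)$.

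\begin{lemma}[Stations with constant load]\label{lem:stations}
A station system of scale $t$ with at most $2n$ stations, in which every load is at most $4$, can be computed deterministically in $O(t\log n)$ rounds. Each vertex learns the stations located at it.
\end{lemma}
\begin{proof}
We construct $S_{j+1}$ from $S_j$ in $t$ rounds. Let $\delta=1/(n^2t)$, and write $\lfloor y\rfloor_\delta$ for $y$ rounded down to a multiple of $\delta$. Set $a_0(u)=0$ for all $u$. For $i=0,\dots,t-1$, put $(u,i)$ into $S_{j+1}$ if and only if $a_i(u)\ge2$, and define
\begin{align}
b_i(u)&=\ind[(u,i)\in S_j]+a_i(u)\cdot\ind[(u,i)\notin S_{j+1}],\label{eq:b}\\
a_{i+1}(v)&=\sum_{u}\big\lfloor b_i(u)P(u,v)\big\rfloor_\delta.\label{eq:a}
\end{align}
We have $b_i(u)<3$. So each term of~\eqref{eq:a} has $O(\log n)$ bits, and $u$ can send it to $v$ in one round.

\paragraph{Number of stations.} Let $n_{j,i}$ be the number of pairs in $S_j$ with clock $i$. By~\eqref{eq:b} and~\eqref{eq:a},
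\[
\|a_{i+1}\|_1\le\|b_i\|_1\le\|a_i\|_1+n_{j,i}-2n_{j+1,i}.
\]
Summing over $i$ gives $0\le\|a_t\|_1\le|S_j|-2|S_{j+1}|$. Thus $|S_j|\le n/2^j$ for all $j$. In particular, $S_J=\emptyset$, and there are at most $2n$ stations.

\paragraph{Load.} Start one leg from each station of class $j$. Let $a_i^*(u)$ be the expected number of legs that step to $u$ at clock $i$, and let $b_i^*(u)$ be the load on $(u,i)$. These quantities satisfy~\eqref{eq:b} and~\eqref{eq:a} with the same sets $S_j$ and $S_{j+1}$, but without rounding. By induction, $a_i^*\ge a_i$ and $b_i^*\ge b_i$. Since $P$ is stochastic and each round loses at most $n^2\delta$ to rounding,
\[
\|b_i^*-b_i\|_1\le\|a_i^*-a_i\|_1,\qquad
\|a_{i+1}^*-a_{i+1}\|_1\le\|b_i^*-b_i\|_1+n^2\delta.
\]
Hence $\|b_i^*-b_i\|_1\le tn^2\delta=1$, and $b_i^*(u)\le b_i(u)+1\le4$.
\end{proof}

\subsection{Sampling the Legs}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
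Apply Lemma~\ref{lem:stations}, and then treat the classes one at a time. Each station of class $j$ creates $C$ tokens, labeled with the station and a number in $\{1,\dots,C\}$. A label has $O(\log n)$ bits.

A vertex $u$ processes the clocks $i=0,\dots,t-1$ in order. At clock $i$, it keeps the tokens that have just arrived if $(u,i)\in S_{j+1}$, and otherwise lets them continue. The tokens of the station $(t,j,u,i)$, if there is one, depart as well. Each departing token independently chooses its next vertex from $P(u,\cdot)$. To each neighbor, $u$ sends the tokens that chose it, followed by an end marker. It moves to the next clock when it has sent all its markers and received one from every neighbor. Tokens that reach clock $t$ stay where they are. No token is ever discarded, so the legs are independent and have exactly the distribution in Definition~\ref{def:stations}.

The number of tokens departing from $(u,i)$ is a sum of independent indicators with mean at most $4C$. By Lemma~\ref{lem:tail}, it exceeds $8C+\kappa\le9C$ with probability at most $e^{-\kappa}$. There are polynomially many triples $(j,u,i)$, so with high probability this happens for none of them. In that case, by induction on $i$, all vertices finish clock $i$ within $O((i+1)C)$ rounds. Starting a class and detecting its end take $O(D)$ rounds on the BFS tree. There are $J$ classes, and the bound follows.
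\end{proof}

\section{Long Walks}\label{sec:long}

In this section we prove Theorem~\ref{thm:upper}. Fix the station system of Proposition~\ref{prop:short} for each scale. The \emph{quota} of a station $\sigma$ of scale $t$ is the integer $Q(\sigma)=\Lambda/t$. We first define and analyze a random process without regard to the network, and then implement it.

\subsection{Excursions}

\begin{definition}[Excursions]\label{def:excursion}
Let $x$ be a vertex and $Z$ a set of stations. A \emph{$Z$-excursion from $x$} starts with $\lambda$ steps of the random walk from $x$, called the \emph{launch}. It then does the following for $t=\lambda,2\lambda,\dots,\Lambda/2$.
\begin{enumerate}
\item Let $\sigma=(t,0,v,0)$, where $v$ is the current vertex.
\item If $\sigma\in Z$, the whole excursion ends. Otherwise the excursion \emph{uses} $\sigma$: it is extended by a fresh leg from $\sigma$.
\item If this leg ends at clock $t$, go on to the next scale. Otherwise let $\sigma$ be the station of the next class at which it ends, and return to Step~2.
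\end{enumerate}
The excursion is \emph{complete} if it finishes all scales. Its \emph{record} consists of its endpoint, its length, and the stations that it uses.
\end{definition}

Let $p(x,Z,\sigma)$ be the probability that a $Z$-excursion from $x$ uses $\sigma$.

\begin{observation}[Properties of excursions]\label{obs:excursion}\leavevmode
\begin{enumerate}
\item[(a)] A $Z$-excursion from $x$ is a random walk from $x$, stopped at a stopping time between $\lambda$ and $\Lambda$. If it is complete, its length is $\Lambda$. Otherwise it ends at the location of a station in $Z$.
\item[(b)] It uses at most $J$ stations of each scale, each at most once. If it uses a station of scale $t$, its length is at least $t$.
\item[(c)] If $Z\subseteq Z'$, then $p(x,Z',\sigma)\le p(x,Z,\sigma)$. If $\sigma\in Z$, then $p(x,Z,\sigma)=0$.
\end{enumerate}
\end{observation}
\begin{proof}
Take a random walk $X_0=x,X_1,\dots,X_\Lambda$. For each scale $t$, split the part from time $t$ to time $2t$ into legs of scale $t$. This gives a sequence of distinct stations, at most $J$ per scale, which does not depend on $Z$. Each station in the sequence is determined by the walk up to the time at which its leg starts. By the strong Markov property, a $Z$-excursion is this walk, cut at the first station of the sequence that belongs to $Z$. All three statements follow.
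\end{proof}

\subsection{Stitching}\label{subsec:stitch}

The process keeps a current vertex $x$, initially $s$, and an elapsed time $\tau$, initially $0$. It has a queue of excursion records for each vertex, initially empty, and a counter $c(\sigma)$ for each station, initially $0$. A station is \emph{closed} if $c(\sigma)\ge Q(\sigma)$, and \emph{open} otherwise. We write $Z$ for the current set of closed stations. This set only grows.

While $\tau+\Lambda\le\ell$, the process performs the following iteration.
\begin{description}
\item[Order.] If the queue of $x$ is empty, fill it with a \emph{batch} of $2^b$ fresh independent $Z$-excursions from $x$, where $b$ is the number of batches ordered at $x$ so far.
\item[Consume.] Remove the first excursion from the queue of $x$. Move $x$ to its endpoint, add its length to $\tau$, and add one to $c(\sigma)$ for every station $\sigma$ that it uses.
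\end{description}
After the loop, the process takes $\ell-\tau<\Lambda$ fresh steps from $x$ and outputs the vertex reached. A queued excursion is never changed, even if one of its stations is closed in the meantime. The consumed excursions have total length at most $\ell$.

Let $\mathcal H_m$ be the list of records consumed in the first $m$ iterations. It determines $x$, $\tau$, and $Z$. It also determines which batches have been ordered, the set $Z$ used for each of them, and the length of each queue.

\begin{lemma}[Correctness]\label{lem:correct}
Given $\mathcal H_m$, the next excursion consumed has the distribution with which it was ordered. The output of the process has distribution $P^\ell(s,\cdot)$.
\end{lemma}
\begin{proof}
We show by induction that, given $\mathcal H_m$, the queued records are independent and each has the distribution with which it was ordered. Ordering a batch preserves this, because its parameters are determined by $\mathcal H_m$ and its members are fresh. The queue position consumed next is also determined by $\mathcal H_m$. Passing to $\mathcal H_{m+1}$ therefore reveals one specified member of an independent family, which leaves the joint distribution of the others unchanged. This proves the first statement.

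Fix a vertex $y$. For a random walk $X_0,X_1,\dots$ and any $N\ge\Lambda$, the sequence $P^{N-i}(X_i,y)$, $0\le i\le N$, is a martingale. Apply optional stopping with $N=\ell-\tau$, using Observation~\ref{obs:excursion}(a) and the first statement. We find that an iteration preserves the expectation of $P^{\ell-\tau}(x,y)$. This quantity starts at $P^\ell(s,y)$, and there are at most $\ell$ iterations. After the loop, it is the conditional probability that the output is $y$.
\end{proof}

\begin{lemma}[Few excursions and few batches]\label{lem:few}
In every execution, at most $2\ell/\lambda$ excursions are ordered, in $O((\ell/\Lambda)\log^3n)$ batches.
\end{lemma}
\begin{proof}
Assume $\ell\ge\Lambda$, since otherwise nothing is ordered. At most $\ell/\lambda$ excursions are consumed. If batches $0,\dots,B$ are ordered at a vertex, they contain $2^{B+1}-1$ excursions. At least $2^B$ of these are consumed, namely all of the earlier batches and the first member of the last one. This proves the first bound, and it shows that $B\le\log_2\ell$.

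By Observation~\ref{obs:excursion}(b), at most $\ell/t$ consumed excursions use a station of scale $t$. So the counters of that scale sum to at most $J\ell/t$, and at most
\[
\frac{J\ell/t}{\Lambda/t}=\frac{J\ell}{\Lambda}
\]
of its stations are ever closed. A batch is ordered only at $s$ or at the endpoint of a consumed excursion. At most $\ell/\Lambda$ consumed excursions are complete, and every other one ends at a closed station. Thus batches are ordered at no more than $1+(1+qJ)\ell/\Lambda$ vertices, with at most $1+\log_2\ell$ batches at each.
\end{proof}

\subsection{The Demand on a Station}

The counters ignore the excursions that are still queued. The next lemma shows that they nevertheless control the total demand.

\begin{lemma}[Demand]\label{lem:demand}
Fix a station $\sigma$. With probability at least $1-2e^{-\kappa}$, at most $8Q(\sigma)+9\kappa$ of all the ordered excursions use $\sigma$.
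\end{lemma}
\begin{proof}
Give each ordered excursion the \emph{weight} $p(x,Z,\sigma)$, where $x$ and $Z$ are the parameters of its batch. Call it \emph{early} if it is consumed in an iteration at whose start $\sigma$ is open. Let $U$ be the total weight of the early excursions, and let $N$ be the number of them that use $\sigma$. Define $U'$ and $N'$ in the same way for all ordered excursions.

\paragraph{Early excursions.} An early excursion that uses $\sigma$ increments $c(\sigma)$ from a value below $Q(\sigma)$. Hence $N\le Q(\sigma)$. Consider the indicator that the $m$th consumed excursion exists, is early, and uses $\sigma$. Existence, earliness, and weight are determined by $\mathcal H_{m-1}$. By Lemma~\ref{lem:correct}, the conditional mean of the indicator is the weight if the excursion is early, and $0$ otherwise. Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:early}
U\le2Q(\sigma)+2\kappa\quad\text{with probability at least }1-e^{-\kappa}.
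\end{equation}

\paragraph{Comparing the weights.} We claim that $U'\le2U$ in every execution. Fix a vertex $x$. Batches ordered after $\sigma$ is closed have weight $0$. Suppose that batches $0,\dots,B$ are ordered at $x$ while $\sigma$ is open, and let $p_b$ be the weight of each member of batch $b$. By Observation~\ref{obs:excursion}(c), $p_0\ge\dots\ge p_B$.

Batches $0,\dots,B-1$ are consumed before batch $B$ is ordered, and the first member of batch $B$ is consumed in the iteration that orders it. These $2^B$ excursions are early, and each has weight at least $p_B$. The other $2^B-1$ members of batch $B$ have weight $p_B$. So early excursions carry at least half of the weight ordered at $x$. Summing over $x$ proves the claim.

\paragraph{All excursions.} Now reveal the records one at a time in the sequence in which they are ordered. The earlier records determine whether there is a next one, and with which parameters. Given them, the next one uses $\sigma$ with probability equal to its weight. By Lemma~\ref{lem:tail}, $N'\le2U'+\kappa$ with probability at least $1-e^{-\kappa}$. Together with~\eqref{eq:early} and the claim, this gives $N'\le4U+\kappa\le8Q(\sigma)+9\kappa$.
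\end{proof}

\subsection{Implementation}

Think of each station as having an infinite sequence of independent legs. For each scale $t$, we apply Proposition~\ref{prop:short} with
\[
C_t=8\Lambda/t+9\kappa
\]
to sample the first $C_t$ legs of each sequence. These legs form the \emph{stock}. If a later leg is ever needed, it is sampled at that moment by passing a single token, in $O(t+D)$ rounds. The source stores $x$, $\tau$, the queues, and the counters. For each station, it also stores the number of legs requested so far. Consuming an excursion needs no communication.

\begin{lemma}[Ordering a batch]\label{lem:batch}
Given $x$, $Z$, and $k\le\poly(n)$, the source can obtain the records of $k$ independent $Z$-excursions from $x$, independent of all earlier records. If all the requested legs are in the stock, this takes $O((k+\lambda)\log^2n)$ rounds.
\end{lemma}
\begin{proof}
The source announces $x$ and $k$. The vertex $x$ creates $k$ anonymous tokens, which take $\lambda$ independent steps. As in~\cite{DNPT13}, only the number of tokens crossing each edge is sent, so this takes $\lambda$ rounds. The at most $k$ vertices that then hold tokens report their counts to $s$. The source lists the $k$ endpoints in a uniformly random order. The result is a sequence of $k$ independent samples from $P^\lambda(x,\cdot)$, and these are the endpoints of the launches.

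The source then advances all $k$ excursions together, following Definition~\ref{def:excursion}, in at most $qJ$ phases. At the start of a phase it knows the next station of every unfinished excursion. It ends the excursions whose station is in $Z$. To each of the others, in order, it assigns the first leg of that station that has not yet been requested. It broadcasts these at most $k$ requests. The vertex at which a requested leg ends replies with its identifier and the final clock. The reply tells $s$ the length of the leg and the next station, if there is one.

No leg is requested twice, and the choice of each request depends only on the launches and on earlier replies. So every requested leg is a fresh sample, and the records have the stated distribution. By Lemma~\ref{lem:pipe}, the cost is $O(\lambda+qJ(k+D))$ rounds, and $D\le2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
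Perform the initial step of Section~\ref{sec:prelim}, build the stock, and run the process of Section~\ref{subsec:stitch} using Lemma~\ref{lem:batch}. The final steps are taken by a single token, and its endpoint is reported to $s$. By Lemma~\ref{lem:correct}, the output has distribution exactly $P^\ell(s,\cdot)$.

Since $tC_t=O(\Lambda\log n)$ for each of the $q$ scales, building the stock takes $O(\Lambda\log^3n)$ rounds with high probability. There are at most $2nq$ stations. By Lemma~\ref{lem:demand} and a union bound, with high probability every requested leg is in the stock. In that case, by Lemmas~\ref{lem:few} and~\ref{lem:batch}, all the batches together take
\[
O\Big(\frac{\ell}{\lambda}\log^2n+\frac{\ell\lambda}{\Lambda}\log^5n\Big)
\]
rounds. The final steps take $O(\Lambda+D)$ rounds. By~\eqref{eq:params}, the total is $O((\ell^{2/3}+\sqrt{\ell D})\log^5n)$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

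In this section we prove Theorem~\ref{thm:lower}. The reduction follows~\cite{NDP11}, which builds on the simulation technique of~\cite{DHK12}.

\subsection{Pointer Chasing}

Alice holds a function $f\colon[\Gamma]\to[\Gamma]$ and Bob holds a function $g\colon[\Gamma]\to[\Gamma]$. Define $z_0=1$, $z_1=g(z_0)$, $z_2=f(z_1)$, $z_3=g(z_2)$, and so on.

\begin{lemma}[Pointer chasing~\cite{NW93}]\label{lem:nw}
A public-coin protocol that exchanges fewer than $k$ messages, and lets both players learn $z_k$ with probability at least $2/3$ on every input, must communicate $\Omega(\Gamma/k^2)-O(k\log\Gamma)$ bits.
\end{lemma}

\subsection{The Graph}

Put $r=\lfloor\sqrt{\ell/d}\rfloor$, $L=rd$, $k=\lfloor\ell/L\rfloor$, and $\Gamma=\ell^3$. Taking $c_0\ge100$ gives $r\ge10$. We have $rL\le\ell$ and $r\le k\le4r\le4\sqrt\ell$. The directed graph $G(f,g)$ is built as follows.
\begin{enumerate}
\item For each $i\in[\Gamma]$, create a forward path $a^i_1\to\dots\to a^i_L$ and a backward path $b^i_L\to\dots\to b^i_1$. The $2\Gamma$ vertices with subscript $j$ form \emph{column} $j$.
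\item For each $i\in[\Gamma]$, add the arcs $a^i_L\to b^{g(i)}_L$ and $b^i_1\to a^{f(i)}_1$.
\item Add a center $o$. For each $h\in[r]$, add a directed path with $d$ arcs from $o$ to a new vertex $u_h$. We call this path a \emph{spoke}. Add an arc from $u_h$ to every vertex of column $hd$.
\end{enumerate}
The source is $s=a^1_1$, and the identifiers do not depend on $f$ or $g$.

\begin{observation}[Basic properties]\label{obs:graph}
The graph $G(f,g)$ is simple, has $O(\ell^4)$ vertices, and has diameter between $d$ and $4d$. The $\ell$-step walk from $s$ is deterministic and ends on a path with index $z_k$.
\end{observation}
\begin{proof}
There are $2\Gamma L+L+1$ vertices. In the network, every vertex is within distance $2d$ of $o$, and every column is at distance more than $d$ from $o$. Each path vertex has exactly one outgoing arc. The walk therefore moves to a new path every $L$ steps, and the indices of these paths are $z_1,z_2,\dots$.
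\end{proof}

\subsection{The Reduction}

\begin{lemma}[Simulation]\label{lem:simulation}
Let $T\le L/10$. For any $T$-round algorithm on $G(f,g)$, Alice can compute the output of $s$ after the players exchange $2\lceil T/d\rceil$ messages with $O(rT\log n)$ bits in total.
\end{lemma}
\begin{proof}
The players use public coins for all the randomness of the algorithm. Call a message \emph{inward} if some $u_h$ sends it to its neighbor on its spoke. We use two facts.

First, the messages sent by $o$ in rounds up to $\rho+d$ are determined by the inward messages of rounds up to $\rho$. Indeed, the initial states of $o$ and of the spokes do not depend on the inputs. An inward message sent in round $\rho+1$ can first affect the state of $o$ at the end of round $\rho+d$.

Second, delete $o$ and regard the rest of spoke $h$ as part of column $hd$. Every remaining edge lies within a column or joins consecutive columns. Only the initial states in column $1$ depend on $f$, and only those in column $L$ depend on $g$. Suppose that the messages of $o$ are known up to a round $\rho\le T$. Then the states in column $j$ up to round $\rho$ are determined by the initial states of the columns within $T$ of $j$. Since $T\le L/10\le L/2-1$, Alice can compute these states for all $j\le L/2$, and Bob can compute them for all $j>L/2$.

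Now suppose that both players know all inward messages up to round $md$, which is vacuous for $m=0$. By the first fact, they know the messages of $o$ up to round $\min\{(m+1)d,T\}$. By the second, every inward message up to that round can be computed by one of them. Each player sends the new ones to the other, in a single message. After $\lceil T/d\rceil$ such phases, Alice can compute the final state of $s$. There are at most $rT$ inward messages in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that an algorithm runs for $T\le L/10$ rounds and has total variation error at most $1/3$ on every $G(f,g)$. By Observation~\ref{obs:graph}, its output reveals $z_k$ with probability at least $2/3$. Apply Lemma~\ref{lem:simulation}, and let Alice send the answer to Bob. This protocol has at most $r/5+3\le k/2$ messages and $O(rL\log n)=O(\ell\log\ell)$ bits. Since $\Gamma/k^2\ge\ell^2/16$, it contradicts Lemma~\ref{lem:nw} when $c_0$, and hence $\ell$, is large enough. Thus $T>L/10=\Omega(\sqrt{\ell D})$.
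\end{proof}

\section{Faster Algorithm for Undirected Graphs}\label{sec:undirected}

In this section we prove Theorem~\ref{thm:undirected}. The edge weights $w(u,v)$ are positive integers with a known bound $W=\poly(n)$. We have $P(u,v)=w(u,v)/w(u)$, where $w(u)=\sum_vw(u,v)$. Write $p=P^\ell(s,\cdot)$.

\begin{proposition}[Approximating the distribution]\label{prop:cheb}
Let $1/\poly(n)\le\eta\le1$. For some $R=O(\sqrt{\ell\log n})$, there is a deterministic $O(R)$-round algorithm after which each vertex $v$ holds a number $\widetilde p(v)$ with $|\widetilde p(v)-p(v)|\le\eta$. This number is $0$ for every vertex at distance more than $R$ from $s$.
\end{proposition}
\begin{proof}
Give row vectors the inner product $\langle\mu,\nu\rangle=\sum_v\mu(v)\nu(v)/w(v)$, and let $\|\cdot\|$ be its norm. The map $\mu\mapsto\mu P$ is self-adjoint, and its eigenvalues lie in $[-1,1]$. The indicator vector $\mu_0$ of $s$ has norm at most $1$. Every vector satisfies $|\mu(v)|\le\sqrt{nW}\,\|\mu\|$. Put $\gamma=\eta/(2\sqrt{nW})$. It suffices to achieve $\|\widetilde p-p\|\le2\gamma$.

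\paragraph{Truncation.} Let $T_i$ and $U_i$ be the Chebyshev polynomials of the first and second kind. Both satisfy $F_{i+1}(y)=2yF_i(y)-F_{i-1}(y)$, with $T_0=U_0=1$, $T_1=y$, and $U_1=2y$. On $[-1,1]$ we have $|T_i|\le1$ and $|U_i|\le i+1$. Let $Y$ be a sum of $\ell$ independent uniform signs, and let $\beta_i=\Pr[|Y|=i]$. Since $(\cos\theta)^\ell=\E[\cos(Y\theta)]$, we have the identity $y^\ell=\sum_i\beta_iT_i(y)$ of~\cite{Carne85}. Set $\mu_i=\mu_0T_i(P)$ and $R=\lceil\sqrt{2\ell\ln(2/\gamma)}\rceil$. By Hoeffding's inequality,
\[
\Big\|p-\sum_{i=0}^R\beta_i\mu_i\Big\|\le\Pr[|Y|>R]\le2e^{-R^2/(2\ell)}\le\gamma.
\]

\paragraph{Rounding.} The source announces $\ell$ and a starting round to the vertices within distance $R$. They evaluate $\mu_1=\mu_0P$ and $\mu_{i+1}=2\mu_iP-\mu_{i-1}$, one index per round. Write $\widetilde\mu_i$ for the computed vectors, with $\widetilde\mu_0=\mu_0$. To multiply by $P$, each vertex $u$ sends to each neighbor $v$ the value $\widetilde\mu_i(u)P(u,v)$, rounded toward zero to a multiple of $\delta$. Here $1/\delta=\lceil2R^2n^{3/2}/\gamma\rceil$. The vector $\widetilde\mu_i$ vanishes beyond distance $i$ from $s$.

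Round $j$ adds an error vector $e_j$ whose entries are at most $2n\delta$ in absolute value, so $\|e_j\|\le2n^{3/2}\delta$. The recurrence gives
\[
\widetilde\mu_i-\mu_i=\sum_{j=1}^ie_jU_{i-j}(P),\qquad\text{and hence}\qquad\|\widetilde\mu_i-\mu_i\|\le2R^2n^{3/2}\delta\le\gamma
\]
for $i\le R$. In particular $|\widetilde\mu_i(v)|\le2\sqrt{nW}$, so every message has $O(\log n)$ bits. The vector $\widetilde p=\sum_{i=0}^R\beta_i\widetilde\mu_i$ is within $2\gamma$ of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undirected}]
Apply Proposition~\ref{prop:cheb} with $\eta=n^{-c-3}$, for a positive integer constant $c$. Let $p^-(v)$ be $\max\{\widetilde p(v)-\eta,0\}$ rounded down to a multiple of $\eta$. Then $p(v)-3\eta\le p^-(v)\le p(v)$, so $M=\sum_vp^-(v)$ lies between $1-3n\eta$ and $1$.

Build a BFS tree from $s$, cut off at depth $R$, and compute the sum of $p^-$ over each subtree. With probability $M$, the source samples from $p^-/M$. To do so, it sends a token down the tree. At a vertex $v$, the token stops or moves to a child with probabilities proportional to $p^-(v)$ and to the children's subtree sums. The vertex at which it stops reports to $s$. All this takes $O(R)$ rounds.

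With the remaining probability $1-M\le n^{-c}$, the source collects the whole weighted graph in $O(n^2)$ rounds, computes $p$ and $p^-$, and samples from $(p-p^-)/(1-M)$. Overall, the output has distribution exactly $p$.
\end{proof}

\paragraph{Remark.} As a function of $\ell$, this bound is optimal up to the factor $\sqrt{\log n}$. Place $s$ in the middle of a path with $2\ell+1$ vertices, and permute the identifiers at random. For large $\ell$, the endpoint is at distance between $\sqrt\ell/10$ and $10\sqrt\ell$ from $s$ with probability at least $0.9$. In $o(\sqrt\ell)$ rounds, $s$ sees none of these vertices, so it names one of them with probability only $O(1/\sqrt\ell)$.

\section{Conclusions and Open Problems}\label{sec:conclusions}

The endpoint of an $\ell$-step walk of any Markov chain on a network can be sampled in $\tO(\ell^{2/3}+\sqrt{\ell D})$ rounds. This is optimal up to logarithmic factors once $D\ge\ell^{1/3}$. In undirected graphs with polynomial weights, $O(\sqrt{\ell\log n})$ rounds suffice for every diameter. We leave the following questions open.

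\begin{description}
\item[Small diameter:] Do $\tO(\sqrt{\ell D})$ rounds suffice in directed graphs when $D<\ell^{1/3}$? The three costs $\Lambda$, $\ell/\lambda$, and $\ell\lambda/\Lambda$ of our algorithm have product $\ell^2$, so no choice of its parameters gives an exponent below $2/3$.
\item[Undirected graphs:] The $\Omega(\sqrt\ell)$ example has large diameter. Can an endpoint be sampled polynomially faster in simple undirected graphs of polylogarithmic diameter?
\item[Whole trajectories:] In simple undirected graphs, can every vertex learn its positions on the walk in $\tO(\sqrt\ell)$ rounds?
\end{description}

\end{document}
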